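# Convex hulls of correlated Gaussian walks and fields: Face probabilities and a law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_j$, $j\in\{0,\dots,n\}^N$, be points in $\mathbb R^d$ whose coordinates are independent copies of a Gaussian process with stationary increments and Hurst index $H\in(0,1)$. The basic example is fractional Brownian motion observed at integer times. We prove that the number of $k$-dimensional faces of their convex hull $C_n$ satisfies
$$\frac{f_k(C_n)}{(\log n)^{d-1}}\longrightarrow \frac{2\cdot k!}{(d-1)!}{d\brace k+1}\,\kappa^{d-1}\quad\text{in }L^1,$$
where ${d\brace k+1}$ is a Stirling number of the second kind and $\kappa$ depends only on $N$ and $H$. Up to this one constant, the asymptotic formula of Kabluchko, Vysotsky and Zaporozhets for exchangeable increments therefore survives both long-range dependence and multidimensional time. We identify $\kappa$ through the derivative of a persistence exponent, and we find the asymptotic probability that given points span a face.

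No rearrangement of increments is available in this setting. The main ingredient is instead a recursion for the external angles of a simplex, obtained by differentiating the logarithmic asymptotics of Gaussian orthant probabilities.

## 1. Statement of main results

### 1.1. Introduction

Let $C_n$ be the convex hull of a random walk $S_0,\dots,S_n$ in $\mathbb R^d$. Write $\mathcal F_k(C_n)$ for the set of its $k$-faces and $f_k(C_n)$ for their number. Following the fluctuation theory of Sparre Andersen [24], Baxter [5] showed that $\mathbb Ef_0(C_n)=2(1+\frac12+\dots+\frac1n)$ for planar walks in general position. Facets in higher dimensions were treated in [3, 25]. Kabluchko, Vysotsky and Zaporozhets [16] then calculated $\mathbb Ef_k(C_n)$ for all $k$ and $d$, assuming only exchangeable increments and general position. Their formula does not involve the law of the increments, and it gives
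$$\mathbb Ef_k(C_n)\sim\frac{2\cdot k!}{(d-1)!}{d\brace k+1}(\log n)^{d-1}.\tag{1.1}$$
For symmetric walks they also found the probability that prescribed points span a face, which generalizes the arcsine law.

All these proofs permute the increments, and recent developments such as [7, 15] retain exchangeability. This leaves open how much of (1.1) belongs to the geometry of rough paths and how much to the symmetric group. The natural test case is fractional Brownian motion, the standard model of anomalous diffusion. Its convex hull was studied in [9]; see [18] for the physical motivation for hulls of random paths. To our knowledge, even the order of the expected number of vertices in the plane was unknown for $H\neq1/2$.

We treat a class of Gaussian walks and fields containing this example. In every dimension we obtain

- (a) a law of large numbers, including convergence of the mean, for each $f_k(C_n)$;
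- (b) the asymptotic probability that given points span a face;
- (c) a description of the only constant in (a) that depends on the model.

The results are asymptotic, and the proofs use Gaussianity in an essential way.

### 1.2. Number of $k$-faces

Fix $N\in\mathbb N$, $H\in(0,1)$ and $d\ge2$. Let $X=(X_j)_{j\in\mathbb Z^N}$ be a real centered Gaussian process with $X_0=0$. We make one assumption.

**(SD)** *Spectral density:* There is an even function $q$, continuous at $0$ and bounded away from $0$ and $\infty$, such that
$$\mathbb E(X_i-X_j)^2=\int_{[-\pi,\pi]^N}|e^{\mathrm i\langle i-j,\lambda\rangle}-1|^2\,|\lambda|^{-N-2H}q(\lambda)\,d\lambda .$$

We normalize $X$ so that $\mathbb EX_j^2\sim|j|^{2H}$ as $|j|\to\infty$.

**Example 1.1.** Let $B$ be fractional Brownian motion on $\mathbb R^N$, so that $\mathbb E(B_s-B_t)^2=|s-t|^{2H}$. Its restriction to $\mathbb Z^N$ satisfies (SD). For $N=1$, so do the partial sums of invertible stationary Gaussian fractional ARIMA sequences. The case $N=1$, $H=1/2$ includes all stationary Gaussian increments with a positive continuous spectral density.

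Let the coordinates of $S_j\in\mathbb R^d$ be independent copies of $X$, and put
$$\Lambda=\{0,\dots,n\}^N,\qquad C_n=\operatorname{Conv}(S_j:j\in\Lambda).$$

**Theorem 1.2.** *There is $\kappa=\kappa(N,H)\in(0,\infty)$ such that, under (SD), for all $d\ge2$ and $0\le k\le d-1$,*
$$\frac{f_k(C_n)}{(\log n)^{d-1}}\longrightarrow\frac{2\cdot k!}{(d-1)!}{d\brace k+1}\,\kappa^{d-1}\quad\text{in }L^1\text{ as }n\to\infty .$$

**Remark 1.3.** The polygon has about $2\kappa\log n$ vertices when $d=2$. For $d=3$, the $f$-vector is about $(\kappa\log n)^2\,(1,3,2)$. In every dimension the limits of the ratios $f_k/f_0$ are the same for all models, including those with $N\ge2$, where the points have no natural order.

### 1.3. Face probabilities

For $F\subset\Lambda$ with $k+1$ elements, let $\gamma(F)$ be the probability that $X$ attains its maximum over $\Lambda$ on $F$, conditioned on $X$ being constant on $F$. The *gaps* $\ell_1,\dots,\ell_k$ of $F$ are the edge lengths of a minimal spanning tree of $F$. For $N=1$ they are the differences of consecutive elements. Put $\partial(i)=\operatorname{dist}(i,\mathbb Z^N\setminus\Lambda)$.

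**Theorem 1.4.** *Assume (SD). Let $0\le k\le d-1$, $r=d-1-k$ and $\varepsilon_n\downarrow0$. Uniformly in sets $F$ of $k+1$ points, each satisfying $\partial(i)\ge n^{1-\varepsilon_n}$,*
$$\mathbb P[\operatorname{Conv}(S_i:i\in F)\in\mathcal F_k(C_n)]\sim2\gamma(F)\,\frac{(\kappa\log(n\ell_1\cdots\ell_k))^r}{r!}.$$

**Remark 1.5.** Let $\tau$ be the position of the maximum of $X$ on $\Lambda$. For $k=0$ the theorem reads
$$\mathbb P[S_i\in\mathcal F_0(C_n)]\sim\frac{2(\kappa\log n)^{d-1}}{(d-1)!}\,\mathbb P[\tau=i].$$
Thus the times of the vertices follow the law of the one-dimensional maximum in every dimension. This is the counterpart of the multidimensional arcsine law of [16].

### 1.4. The constant $\kappa$

**Theorem 1.6.** *(a) Under (SD), for every $a\in\mathbb R$,*
$$\mathbb P\big[X_j\le a|j|^H\text{ for all }j\in\{-n,\dots,n\}^N\big]=n^{-\theta(a)+o(1)}.\tag{1.2}$$
*The function $\theta$ depends only on $N$ and $H$. It is convex and differentiable, with $\theta(0)=N$ and $\theta'(0)<0$. The constant in Theorems 1.2 and 1.4 is*
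$$\kappa=-\sqrt{\pi/2}\;\theta'(0).\tag{1.3}$$

*(b) We have $\kappa(1,\frac12)=1$. With an absolute constant $c>0$,*
$$c\,\frac{H}{1-H}\le\kappa(1,H)^2\le\frac{2\,\Gamma(1+H)^2}{\Gamma(1+2H)}\tan\frac{\pi H}2 .$$

So (1.1) holds unchanged for the short-memory walks in Example 1.1, whereas $\kappa(1,H)$ tends to $0$ as $H\to0$ and to $\infty$ as $H\to1$.

For fractional Brownian motion, the value $\theta(0)=N$ is due to Molchan [20]. Existence and continuity of persistence exponents of stationary Gaussian processes are studied in [10, 11]. We need a version for processes tied at several points, and we prove it directly.

## 2. External angles of the associated simplex

### 2.1. Connection to angles

Write $X_j=\langle\zeta,x_j\rangle$, $j\in\Lambda$, where $\zeta$ is standard Gaussian in a Euclidean space $\mathcal E$ of dimension $|\Lambda|-1$. By (SD), the $x_j$ are the vertices of a simplex. Then $S_j=\Xi x_j$ for a standard Gaussian matrix $\Xi:\mathcal E\to\mathbb R^d$, and $C_n$ is a.s. simplicial. We identify faces with their sets of indices.

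For $F\subset\Lambda$, let $E_F$ be the subspace of vectors $\zeta$ for which $X$ is constant on $F$. Let $K_F\subset E_F$ be the cone on which this constant is the maximum of $X$. Then $\gamma(F)$ is the Gaussian measure of $K_F$ in $E_F$, that is, the external angle of the simplex at $F$. Denote by $\beta(F,G)$ the internal angle of a face $G$ at $F\subset G$. The formula of Affentranger and Schneider [1], in the Gaussian form justified in [4], states that for $|F|=k+1\le d$,
$$\mathbb P[F\in\mathcal F_k(C_n)]=2\sum_{G\supset F,\ |G|\in\{d,d-2,\dots\}}\beta(F,G)\gamma(G).\tag{2.1}$$

### 2.2. Adding a vertex to a face

From now on $L=\log n$, and $F,G$ are nonempty sets of at most $d$ indices. Constants $c,C$ may depend on $d$ and on the law of $X$. All error terms are uniform in the sets, annuli and test functions involved.

Given $F$, let $i(j)$ be a point of $F$ nearest to $j$, and put $\rho(j)=|j-i(j)|$. The *shells* of $F$ are the $O(L)$ sets
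$$A_s=\{j\in\Lambda:2^s\le\rho(j)<2^{s+1}\},\qquad s=0,1,\dots$$
A *free annulus* is a set $W=\{j:R_1<|j-i|<R_2\}$ such that $i\in F$, $1\le R_1<R_2\le\partial(i)$, and no $i'\in F$ satisfies $R_1/2<|i'-i|<2R_2$. Its *modulus* is $\operatorname{mod}W=\log(R_2/R_1)$.

A *test function* is a $1$-Lipschitz function $\phi$ with $|\phi|\le1$. For $\zeta$ standard Gaussian in $E_F$, put $\gamma_\phi(F)=\mathbb E[\phi(\zeta);\,\zeta\in K_F]$. Only $\phi=1$ is needed for expectations.

**Theorem 2.1.** *With $\kappa$ given by (1.3), the following hold.*

*(i)* $\displaystyle\sum_s\Big(\sum_{j\in A_s}\gamma(F\cup j)\Big)^2\le CL\,\gamma(F)^2$.

*(ii) For every free annulus $W$ and test function $\phi$,*
$$\sum_{j\in W}\gamma_\phi(F\cup j)=2\kappa\operatorname{mod}W\cdot\gamma_\phi(F)+o(L)\gamma(F).$$

By (i) and the Cauchy–Schwarz inequality,
$$\sum_{j\notin F}\gamma(F\cup j)\le CL\gamma(F),\quad\text{and any }o(L)\text{ shells contribute }o(L)\gamma(F).\tag{2.2}$$

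The idea behind (ii) is as follows. For $\phi=1$, the sum divided by $\gamma(F)$ is essentially the derivative of the logarithm of an orthant probability with respect to the height of a barrier. That logarithm is concave in the height. It is therefore enough to know the probability up to a factor $n^{o(1)}$, and at this precision different scales decouple.

## 3. Proof of Theorem 2.1

### 3.1. Covariances and shifts

For $i\ne j$ put $y_{ij}=|i-j|^{-H}(x_i-x_j)$, and call $\log|i-j|$ the *level* of this vector. For $h:\mathbb R^N\to\mathbb R$ define $f(h)\in\mathcal E$ by $\langle f(h),x_i-x_j\rangle=h(i)-h(j)$. Adding $f(h)$ to $\zeta$ adds $h$ to $X$, up to a constant.

A *bump of size* $l\ge1$ is a function supported in at most $C$ balls of radius $l$, whose derivatives of order $m\le N+1$ are bounded by $Cl^{H-m}$. Suppose one set is covered by boundedly many balls of radius $l$ and lies at distance at least $l$ from another. Mollifying an indicator gives a nonnegative bump equal to $l^H$ on the first set and to $0$ on the second.

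Let $\pi_F$ be the orthogonal projection onto $E_F$, and put $\sigma(j)=|\pi_F(x_j-x_{i(j)})|$ and $\alpha=\frac12\min(H,1-H)$.

**Lemma 3.1.** *Let $y,y'$ be vectors of the form $y_{ij}$, of levels $s,s'$.*

*(a) We have $|\langle y,y'\rangle|\le Ce^{-\alpha|s-s'|}$. This inner product differs from its analogue for $B$ by a term that tends to $0$ uniformly as $\min(s,s')\to\infty$.*

*(b) If $h_m$ is a bump of size $2^m$, then $|\sum_mc_mf(h_m)|^2\le C\sum_mc_m^2$.*

*(c) We have $|\langle\pi_Fy,\pi_Fy'\rangle|\le Ce^{-\alpha|s-s'|}$ and $|y-\pi_Fy|\le C\sum_ae^{-\alpha|s-\log\ell_a|}$. Moreover, $c\rho(j)^H\le\sigma(j)\le C\rho(j)^H$.*

*Proof.* (a) With $l=e^s$ and $l'=e^{s'}$, condition (SD) gives
$$|\langle y,y'\rangle|\le C(ll')^{-H}\int_0^\infty\min(lt,1)\min(l't,1)\,t^{-1-2H}dt .$$
Splitting the integral at $1/l$ and $1/l'$ proves the bound. The functions $q$ belonging to $X$ and $B$ agree at $0$ by our normalization. Replace $q$ by their difference and apply the Cauchy–Schwarz inequality and dominated convergence to get the second claim.

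(b) Every vector of $\mathcal E$ has the form $\sum b_jx_j$ with $\sum b_j=0$. Its squared norm is $\int|\hat b|^2|\lambda|^{-N-2H}q\,d\lambda$, where the hat denotes the Fourier series. By duality,
$$|f(h)|^2\le C\int|\hat h(\lambda)|^2|\lambda|^{N+2H}d\lambda .$$
Summation by parts gives $|\hat h_m(\lambda)||\lambda|^{N+H}\le Cg(2^m|\lambda|)$, where $g(t)=\min(t^{N+H},t^{H-1})$. The sums $\sum_mg(2^mt)$ are bounded and $\int g(t)\,dt/t<\infty$, so the Cauchy–Schwarz inequality proves (b).

(c) The vectors $y_1,\dots,y_k$ corresponding to the edges of a minimal spanning tree span $E_F^\perp$. Deleting the $a$-th edge splits $F$ into two parts at distance $\ell_a$. A bump separating these parts gives a vector of bounded norm whose inner product with $y_b$ is $\pm\delta_{ab}$. Hence the Gram matrix $M$ of the $y_a$ has eigenvalues in $[c,C]$.

By the Cayley–Hamilton theorem, $M^{-1}$ is a polynomial in $M$ with bounded degree and coefficients. Therefore $|M^{-1}_{ab}|\le Ce^{-\alpha|\log\ell_a-\log\ell_b|}$. The first two claims now follow from (a) and the formula for the projection. A bump separating $j$ from $F$ gives the lower bound on $\sigma(j)$, and (a) gives the upper bound. ∎

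For the rest of this section $\zeta$ is standard Gaussian in $E_F$. Put
$$U_j=\frac{X_{i(j)}-X_j}{\rho(j)^H},\qquad j\in\Lambda\setminus F,$$
so that $K_F=\{U_j\ge0\text{ for all }j\}$. Given numbers $c_s\ge0$, apply Lemma 3.1(b) to bumps separating $A_s$ from $F$. This yields $f\in E_F$ with $|f|^2\le C\sum c_s^2$ such that adding $f$ to $\zeta$ increases $U_j$ by at least $c_s$ for every $j\in A_s$. We call $f$ the *lift* by $(c_s)$.

The next facts are standard; see [2] for the shift inequality. For an event $A$ in a standard Gaussian space put $D(A)=(-2\log\mathbb P[A])^{1/2}$.

**Lemma 3.2.** *We have $|\mathbb E[\zeta\mid A]|\le D(A)$ and $|D(A+f)-D(A)|\le|f|$. If $A$ is convex, then $\psi(a)=\log\mathbb P[\zeta+af\in A]$ satisfies*
$$-|f|^2\le\psi''\le0,\qquad\psi'(0)=\mathbb E[\langle\zeta,f\rangle\mid A],\qquad\operatorname{Var}[\langle\zeta,f\rangle\mid A]\le|f|^2 .$$

*Proof.* We have $\mathbb P[\zeta+f\in A]=\mathbb E[e^{\langle\zeta,f\rangle-|f|^2/2};A]$. With $m=\mathbb E[\zeta\mid A]$, Jensen's inequality bounds this below by $\mathbb P[A]e^{\langle m,f\rangle-|f|^2/2}$. Taking $f=m$ gives the first claim, and the second follows. Differentiation gives $\psi'(0)$ and $\psi''(0)=\operatorname{Var}[\langle\zeta,f\rangle\mid A]-|f|^2$, and likewise at every $a$. Concavity is Prékopa's theorem. ∎

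**Lemma 3.3.** *We have $D(K_F)\le C\sqrt L$.*

*Proof.* Each shell is covered by $C$ balls of radius $2^s$. For $j\in A_s$ and $j'$ in the same or an adjacent shell,
$$\mathbb E(U_j-U_{j'})^2\le C(2^{-s}|j-j'|)^{2H}.\tag{3.1}$$
By Dudley's bound, $\Delta_s=\max_{j\in A_s}|U_j|$ has a bounded second moment. Thus, with probability at least $1/2$, the integers $k_s=\lfloor\Delta_s\rfloor$ satisfy $\sum k_s^2\le CL$.

There are at most $n^C$ such sequences, so one of them occurs with probability at least $n^{-C}$. The lift by $(k_s+1)$ has norm $O(\sqrt L)$ and moves this event into $K_F$. Apply Lemma 3.2. ∎

### 3.2. Orthant probabilities

We write $\|\cdot\|_1$ for the sum of the absolute values of the entries.

**Lemma 3.4.** *Let each index $z$ of a finite set have a level $s(z)\in\mathbb R$, with at most $M$ indices in any unit interval of levels. Consider covariance matrices and vectors satisfying*
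$$\Sigma\ge M^{-1}I,\qquad|\Sigma_{zz'}|\le Me^{-\alpha|s(z)-s(z')|},\qquad|b_z|\le M .$$
*For $V\sim\mathcal N(0,\Sigma)$ put $\Psi(\Sigma,b)=\log\mathbb P[V_z+b_z\ge0\text{ for all }z]$. Then*
$$|\Psi(\Sigma,b)-\Psi(\Sigma',b')|\le C(M,\alpha)\big(\|\Sigma-\Sigma'\|_1+\|b-b'\|_1\big).$$

*Proof.* The class of pairs $(\Sigma,b)$ is convex, so it suffices to bound the derivatives of $\Psi$. Let $A$ be the orthant event and $p=\nabla_b\Psi$, a vector with positive entries. As in Lemma 3.2, $\mathbb E[V\mid A]=\Sigma p$ and $-MI\le\nabla_b^2\Psi\le0$. By Plackett's identity [21], the derivative of $\Psi$ in a direction $\dot\Sigma$ is
$$\tfrac12\sum_{z,z'}\dot\Sigma_{zz'}\big(\partial_{b_z}\partial_{b_{z'}}\Psi+p_zp_{z'}\big).$$
It remains to bound each $p_z$.

Concavity in $b_z$ gives $\mathbb P[V_z+b_z>t\mid A]\le e^{-tp_z}$ for $t\ge0$. Integrating in $t$, we obtain
$$p_z(\Sigma p)_z\le1+Mp_z.\tag{3.2}$$
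We use exponential weights, as in the method of Combes and Thomas [8]. Fix $z_0$ and put $u_z=e^{-\eta|s(z)-s(z_0)|}$ and $v_z=u_zp_z$. Multiplying (3.2) by $u_z^2$ and summing gives
$$\langle v,\Sigma v\rangle+\sum_{z,z'}v_zv_{z'}\Sigma_{zz'}\Big(\frac{u_z}{u_{z'}}-1\Big)\le|u|^2+M|u||v| .$$
For small $\eta=\eta(M,\alpha)$, Schur's test bounds the double sum by $|v|^2/(2M)$ in absolute value. Hence $p_{z_0}\le|v|\le C|u|\le C$. ∎

### 3.3. Discretization

Fix $a\in\mathbb R$; constants may now depend on $a$. Let $W$ be a free annulus with center $i$. By (2.2), which is proved independently in Section 3.5, we may assume $R_2\ge4R_1$. On $W$ we have $|j-i|-R_1/2\le\rho(j)\le|j-i|$.

Let $h$ be the function $|\cdot-i|^H$ multiplied by a smooth radial cutoff which vanishes outside $(R_1,R_2)$ and equals $1$ on $[2R_1,R_2/2]$. Choose the cutoff so that $h$ is a sum of $O(L)$ bumps of dyadic sizes. Then $f_W=-f(h)$ belongs to $E_F$ and $|f_W|^2\le CL$. With $w_j=h(j)/\rho(j)^H$, put
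$$\mathcal C=\{\zeta+af_W\in K_F\}=\{U_j+aw_j\ge0\text{ for all }j\},\qquad\psi(a)=\log\mathbb P[\mathcal C].$$
By Lemmas 3.2 and 3.3, $\mathbb P[\mathcal C]\ge n^{-C}$.

A *$\delta$-grid* is a family of points $j(z)\in\Lambda\setminus F$, with at most $C\delta^{-N}$ members in each shell, such that every $j\in\Lambda\setminus F$ has a *neighbour* $z$, meaning that $|j-j(z)|\le C\delta\rho(j)$. Let $\chi_z$ be new independent standard normal variables, and put
$$V_z=U_{j(z)}+\delta\chi_z,\qquad\mathcal C_\delta=\{V_z+aw_{j(z)}\ge0\text{ for all }z\}.$$
The added noise provides the lower bound on the covariance required in Lemma 3.4.

**Lemma 3.5.** *For small $\delta$ and $n\ge n_0(\delta)$, we have $|\log\mathbb P[\mathcal C]-\log\mathbb P[\mathcal C_\delta]|\le C\delta^{H/8}L$.*

*Proof.* Put $\varepsilon=\delta^{H/8}$. Let $\Delta_s$ be the maximum of $|U_j-V_z|$ over $j\in A_s$ and neighbours $z$ of $j$. By (3.1) and Dudley's bound,
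$$\mathbb E\Delta_s^2\le C\delta^{2H}\log(1/\delta)\le C\varepsilon^8 .$$
By Lemma 3.1(c), two such differences from shells $s$ and $s'$ have covariance at most $C\min(\delta^{2H},2^{-\alpha|s-s'|})$ in absolute value. The sum of these bounds over $s'$ is at most $C\varepsilon^8$.

Thus $\Delta=(\sum\Delta_s^2)^{1/2}$ is a supremum of centered Gaussian variables of variance at most $C\varepsilon^8$, and $\mathbb E\Delta\le C\varepsilon^4\sqrt L$. Gaussian concentration gives
$$\mathbb P[\Delta>\varepsilon^2\sqrt L]\le e^{-cL/\varepsilon^4}.$$
Outside this event, the integers $k_s=\lfloor\Delta_s/\varepsilon\rfloor$ satisfy $\sum k_s\le\sum k_s^2\le\varepsilon^2L$. There are at most $e^{\varepsilon L}$ such sequences.

For each sequence, the lift $f$ by $(\varepsilon(k_s+2))$ has norm at most $C\varepsilon\sqrt L$. Neighbours satisfy $|w_j-w_{j(z)}|\le C\delta$. Hence, on the event that this sequence occurs, adding $f$ moves $\mathcal C$ into $\mathcal C_\delta$ and moves $\mathcal C_\delta$ into $\mathcal C$. Consequently,
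$$\mathbb P[\mathcal C]\le e^{-cL/\varepsilon^4}+e^{\varepsilon L}\max_f\mathbb P[\mathcal C_\delta-f],$$
and the same holds with the two events interchanged.

Since $\mathbb P[\mathcal C]\ge n^{-C}$, Lemma 3.2 gives $\mathbb P[\mathcal C_\delta]\ge e^{-C\varepsilon L}\mathbb P[\mathcal C]$. In particular $\mathbb P[\mathcal C_\delta]\ge n^{-C}$, and the reverse inequality follows in the same way. ∎

### 3.4. The persistence exponent

**Proposition 3.6.** *There is a convex differentiable function $\theta$, depending only on $N$ and $H$, such that (1.2) holds and, for each fixed $a$,*
$$\psi(a)-\psi(0)=(\theta(0)-\theta(a))\operatorname{mod}W+o(L).\tag{3.3}$$

*Proof.* Fix $\delta$ and a $\delta$-net $\Omega$ of the unit sphere of $\mathbb R^N$ with $O(\delta^{1-N})$ points. Until $\delta$ is sent to $0$, error terms may depend on it. The process
$$V^*_{s,\omega}=-e^{-Hs}B_{e^s\omega}+\delta\chi_{s,\omega},\qquad s\in\delta\mathbb Z,\ \omega\in\Omega,$$
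is stationary in $s$, with exponentially decaying covariances. Let $\Psi_m$ be the logarithm of the probability that $V^*+a\ge0$ for $m$ consecutive values of $s$ and all $\omega$. Deleting the covariances between two consecutive stretches changes the matrix by $O(1)$ in $\|\cdot\|_1$. Lemma 3.4 gives $\Psi_{m+m'}=\Psi_m+\Psi_{m'}+O(1)$, and therefore
$$\Psi_m=-\theta_\delta(a)\,\delta m+O(1)$$
for some $\theta_\delta(a)$.

We now choose a grid. Put $s_1=\log R_1+\sqrt L$ and $s_2=\log R_2-\sqrt L$, and let $W^\circ=\{j:s_1\le\log|j-i|\le s_2\}$. The *inner* indices are $z=(s,\omega)$ with $s\in\delta\mathbb Z\cap[s_1,s_2]$, and $j(z)$ is a lattice point nearest to $i+e^s\omega$. If $s_2<s_1+1$, take $W^\circ=\varnothing$ and no inner indices. The *outer* indices form a maximal $\delta2^s$-separated subset of each $A_s\setminus W^\circ$. Give $z$ the level $\log\rho(j(z))$.

Let $\Sigma$ be the covariance matrix of $V$, and let $b_z=aw_{j(z)}$. Let $\Sigma'$ be block diagonal, equal to the covariance of $V^*$ on the inner indices and to $\Sigma$ on the outer ones. Let $b'$ equal $a$ on the inner indices and $0$ on the outer ones. Both pairs satisfy the hypotheses of Lemma 3.4, and $\|b-b'\|_1=o(L)$.

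We claim that $\|\Sigma-\Sigma'\|_1=o(L)$. Entries whose levels differ by more than $R$ contribute $O(e^{-\alpha R}L)$. We may also discard the $O(\sqrt L)$ inner indices whose level is within $\sqrt L$ of $s_1$, $s_2$ or some $\log\ell_a$. Consider a remaining entry involving an inner index. By Lemma 3.1, removing $\pi_F$ and replacing $X$ by $B$ changes it by $o(1)$. There are two cases.

- Both indices are inner. Their nearest points in $F$ lie within $R_1/2$ of $i$, which is negligible at this scale. The entry is that of $V^*$ up to $o(1)$.
- The other index is outer. Its level is within $R$ of the first, so its nearest point in $F$ is at distance at least $2R_2$ from $i$. The two increments of $B$ are separated by much more than their lengths, and their correlation is $o(1)$.

Letting $n\to\infty$ and then $R\to\infty$ proves the claim. Lemma 3.4 now gives
$$\log\mathbb P[\mathcal C_\delta]=-\theta_\delta(a)\operatorname{mod}W+\log\mathbb P[V_z\ge0\text{ for all outer }z]+o(L).\tag{3.4}$$

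Take first a box of side $2n$, let $F$ consist of its center, and let $R_1=1$, $R_2=n$. There are $O(\sqrt L)$ outer indices. Comparison with the identity matrix in Lemma 3.4 shows that the middle term of (3.4) is $o(L)$. By Lemma 3.5,
$$\limsup_n|\psi(a)/L+\theta_\delta(a)|\le C\delta^{H/8}.$$
Hence $\theta=\lim_{\delta\to0}\theta_\delta$ exists and $\psi/L\to-\theta$. The barrier in (1.2) differs from $ah$ only in $O(1)$ shells, so a lift of bounded norm gives (1.2). Since $-CL\le\psi''\le0$, the function $\theta$ is convex and $\theta(a)-Ca^2$ is concave. Thus $\theta$ is differentiable.

For general $F$ and $W$, the middle term of (3.4) does not depend on $a$. Subtract the case $a=0$, apply Lemma 3.5 and let $\delta\to0$ to obtain (3.3). ∎

### 3.5. Proof of Theorem 2.1

The facets of the cone $K_F$ are the cones $K_{F\cup j}$. For $f\in E_F$, the divergence theorem gives
$$\sum_{j\notin F}\frac{\langle f,x_{i(j)}-x_j\rangle}{\sigma(j)}\,\gamma_\phi(F\cup j)=\sqrt{2\pi}\;\mathbb E\big[\langle\zeta,f\rangle\phi(\zeta)-\partial_f\phi(\zeta);\,K_F\big].\tag{3.5}$$
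Take $\phi=1$ and let $f$ be the lift by $(c_s)$. Lemmas 3.1–3.3 yield
$$\sum_sc_s\sum_{j\in A_s}\gamma(F\cup j)\le C\sqrt L\,\Big(\sum_sc_s^2\Big)^{1/2}\gamma(F),$$
which proves (i).

For (ii), take $f=f_W$. By concavity, $\psi'(0)$ lies between the difference quotients of $\psi$ on $[-a,0]$ and $[0,a]$. Apply (3.3) and let $a\downarrow0$. This gives
$$\psi'(0)=-\theta'(0)\operatorname{mod}W+o(L).$$
Conditioned on $K_F$, the variable $\langle\zeta,f\rangle$ has mean $\psi'(0)$ and variance $O(L)$. Also $|\partial_f\phi|\le C\sqrt L$. Hence the right-hand side of (3.5) equals $2\kappa\operatorname{mod}W\cdot\gamma_\phi(F)+o(L)\gamma(F)$.

The coefficients on the left-hand side are $h(j)/\sigma(j)$. By Lemma 3.1 they are bounded, and they equal $\mathbf 1_W(j)+o(1)$ outside $O(\sqrt L)$ shells. Since $|\gamma_\phi|\le\gamma$, estimate (2.2) completes the proof. ∎

## 4. Face probabilities and expected number of faces

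### 4.1. The boundary of the box

**Lemma 4.1.** *For every $\varepsilon\in(0,1)$, we have $p_n:=\mathbb P[\partial(\tau)\le n^{1-\varepsilon}]\to0$.*

*Proof.* Consider the $m\ge cL$ integers $s$ with $n^{1-\varepsilon}\le2^s\le n^{1-\varepsilon/2}$; constants may depend on $\varepsilon$. For each such $s$ and each $i$ with $\partial(i)\le n^{1-\varepsilon}$, choose $j=j(i,s)\in\Lambda\cap2^s\mathbb Z^N$ with $\partial(j)\ge2^{s+1}$ and $|i-j|\le C2^s$. Let $f_{j,s}=f(h)$, where $h$ is a nonnegative bump of size $2^s$, equal to $2^{sH}$ at $j$ and vanishing at distance $2^s$ or more from $j$.

For fixed $i$, the families $(y_{i,j(i,s)})_s$ and $(f_{j(i,s),s})_s$ satisfy Bessel's inequality up to a constant, by Lemma 3.1. Lemmas 3.2 and 3.3 therefore give
$$\sum_s\mathbb E\big[\langle\zeta,y_{i,j(i,s)}\rangle^2+\langle\zeta,f_{j(i,s),s}\rangle^2\mid\tau=i\big]\le CL .$$
By Markov's inequality, for a large constant $M$ the events
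$$G_{j,s}=\big\{\partial(\tau)\le n^{1-\varepsilon},\ j(\tau,s)=j,\ X_\tau-X_j<M2^{sH},\ |\langle\zeta,f_{j,s}\rangle|\le M\big\}$$
satisfy $\sum_{j,s}\mathbb P[G_{j,s}]\ge mp_n/2$.

Translation by $Mf_{j,s}$ moves $G_{j,s}$ into $\{|\tau-j|<2^s\}$ and changes the Gaussian density on it by a bounded factor. These target events have bounded overlap, because $2^s\le\partial(\tau)\le C2^s$ on them. Hence $mp_n\le C$. ∎

Choose $\varepsilon_n\downarrow0$ slowly enough that the lemma holds with $\varepsilon=\varepsilon_n$. Adding the remaining points one at a time by (2.2), we see that the sets of $k+1$ points containing some $i$ with $\partial(i)\le n^{1-\varepsilon_n}$ have total $\gamma$-weight $o(L^k)$.

### 4.2. Internal angles

Call $j$ *generic* for $G$ if $\log\operatorname{dist}(j,G)$ differs by at least $\sqrt L$ from the logarithm of every distance between two points of $G$. The non-generic points occupy $O(\sqrt L)$ shells.

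**Lemma 4.2.** *Let $F\subset G$ and $G'=G\cup j$, where $j\notin G$. Suppose that every $j'\in G'\setminus F$ is generic for $G'\setminus j'$. Then*
$$\beta(F,G')=\tfrac12\beta(F,G)\,\mathbf 1\{\operatorname{dist}(j,F)\le2\operatorname{dist}(j,G)\}+o(1).$$

*Proof.* Put $\rho=\operatorname{dist}(j,G)$. Suppose first that $|j-i|\le2\rho$ for some $i\in F$. The tangent cone of $G'$ at $F$ is that of $G$ plus the ray spanned by $y_{ji}$. By Lemma 3.1(c), this ray is within angle $o(1)$ of being orthogonal to $G$. A linear map within $o(1)$ of the identity makes it exactly orthogonal, which proves the claim.

Otherwise, the points of $G'$ within distance $2\rho$ of $j$ avoid $F$. By genericity, all other points are at distance at least $(e^{\sqrt L}-1)\rho$ from $j$. Let $\{a,b\}$ be a closest pair among the former points. Since $a$ is generic for $G'\setminus a$, the set $G''=G'\setminus\{a,b\}$ satisfies
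$$\operatorname{dist}(b,G'')\ge e^{\sqrt L}|a-b| .$$
By Lemma 3.1(c), $|x_a-x_b|$ is negligible compared with the distance from $x_b$ to the affine hull of the face $G''$. So the dihedral angle $\beta(G'',G')$ is $o(1)$. As $F\subset G''$, we have $\beta(F,G')\le\beta(G'',G')$. ∎

### 4.3. Proof of Theorem 1.4

Put $v_m=\sum\beta(F,G)\gamma(G)$, summed over $G\supset F$ with $|G\setminus F|=m$. By (2.2), $v_m\le CL^m\gamma(F)$, and by (2.1) the face probability equals $2(v_r+v_{r-2}+\dots)$.

Let $m<r$. The sets $G'$ with $|G'\setminus F|=m+1$ that violate the hypothesis of Lemma 4.2 have total weight $o(L^{m+1})\gamma(F)$. This follows from (2.2) by adding the offending point last. Therefore
$$(m+1)v_{m+1}=\frac12\sum_G\beta(F,G)\sum_{j:\ \operatorname{dist}(j,F)\le2\operatorname{dist}(j,G)}\gamma(G\cup j)+o(L^{m+1})\gamma(F).$$

Fix $G$. List in increasing order the numbers $1$ and $n^{1-\varepsilon_n}$ and all distances between points of $G$ that lie between them. Let $l<l'$ be consecutive entries with $l'>4l$. The points of $F$ fall into $1+\#\{a:\ell_a>l\}$ groups of diameter at most $l$, at mutual distances at least $l'$. Choose one point $i$ in each group and take the annulus $2l<|j-i|<l'/2$.

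These annuli are disjoint and free for $G$. Up to $o(L)$ shells, their union is the range of the inner sum. Their moduli add up to $\log(n\ell_1\cdots\ell_k)+o(L)$. Theorem 2.1 gives
$$(m+1)v_{m+1}=\kappa\log(n\ell_1\cdots\ell_k)\,v_m+o(L^{m+1})\gamma(F).$$
Since $v_0=\gamma(F)$, the theorem follows by induction. Positivity of $\kappa$ is proved in Section 6, using only Proposition 3.6 and Lemma 4.1. ∎

### 4.4. Distribution of the gaps

For a tuple $\mathbf i=(i_0,\dots,i_k)$ of distinct points put $\rho_m=\operatorname{dist}(i_m,\{i_0,\dots,i_{m-1}\})$. Call $\mathbf i$ *nested* if $\rho_m<\rho_{m-1}/3$ for $2\le m\le k$. Each $i_m$, $m\ge1$, then has a unique nearest predecessor $i_{p_m}$. We call $p=(p_1,\dots,p_k)$ the *shape*; there are $k!$ shapes. Put $t(\mathbf i)=(\log\rho_1,\dots,\log\rho_k)/L$.

**Proposition 4.3.** *For $k\le d-1$, each shape $p$ and each continuous $g$,*
$$L^{-k}\sum_{\mathbf i\text{ nested of shape }p}g(t(\mathbf i))\,\gamma_\phi(\mathbf i)=(2\kappa)^k\,\mathbb E\phi(\zeta)\int_{1>t_1>\dots>t_k>0}g(t)\,dt+o(1).$$
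*Here $\zeta$ is standard Gaussian in $\mathcal E$. The same holds when $g$ is the indicator of a cube.*

*Proof.* For $k=0$, the cones $K_{\{i\}}$ partition $\mathcal E$. For the induction step, discard tuples near the boundary by Section 4.1. Given $i_0,\dots,i_{k-1}$, the last point ranges over a free annulus around $i_{p_k}$, up to $o(L)$ shells. Its modulus is $t_{k-1}L+o(L)$, where $t_0=1$.

Split this annulus into finitely many annuli, apply Theorem 2.1(ii) to each, and refine the resulting Riemann sum. The effect is to replace $g$ by $2\kappa L\int_0^{t_{k-1}}g\,dt_k$, and the induction hypothesis applies. Indicators of cubes follow by approximation, since $|\gamma_\phi|\le\gamma$. ∎

Repeatedly deleting an endpoint of a closest pair shows that every set has an ordering with $\rho_1\ge\dots\ge\rho_k$. By (2.2), all sets outside a family of total weight $o(L^k)$ satisfy $\rho_m\le e^{-\sqrt L}\rho_{m-1}$ in this ordering.

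The mutual distances in such a set are, up to factors $1+o(1)$, those of a binary tree with branching heights $\rho_1\gg\dots\gg\rho_k$. Its gaps are asymptotic to these heights. It has exactly $2^k$ nested orderings: the last point must be one of the two endpoints of the closest pair, and deleting either leaves a set of the same kind.

Now sum Theorem 1.4 over $F$. The sets near the boundary are negligible, because every face probability is at most $CL^r\gamma(F)$. Proposition 4.3 gives
$$\mathbb Ef_k(C_n)\sim\frac{2(\kappa L)^{d-1}}{r!}\int_{[0,1]^k}(1+t_1+\dots+t_k)^r\,dt .$$
The integral divided by $r!$ is the coefficient of $z^r$ in $e^z((e^z-1)/z)^k$. It therefore equals
$$[z^{d-1}]\,e^z(e^z-1)^k=\frac d{k+1}\,[z^d](e^z-1)^{k+1}=\frac{k!}{(d-1)!}{d\brace k+1}.$$
This proves convergence of the mean in Theorem 1.2.

## 5. Proof of Theorem 1.2

### 5.1. Method of proof

We express $f_k$ as an average of local counts, one for each direction. A local count is stable when the transverse coordinates are slightly resampled, and it is asymptotically uncorrelated with every Lipschitz function. Together these properties decorrelate different directions. The argument is inspired by the notions of noise stability and noise sensitivity in [6].

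For a facet $G$ of $C_n$, let $u_G$ be its outer unit normal. Let $\operatorname{ang}(G)$ be the sum of the internal angles of the simplex $\operatorname{Conv}(S_i:i\in G)$ at its $k$-faces.

For a proper face of a $d$-polytope, the angle sum of the form (2.1), computed in that polytope, equals $1$; see [19]. The facets have external angle $1/2$. The remaining terms give the probability that the face survives a uniform random projection to dimension $d-2$. Hence $f_k(C_n)-\sum_G\operatorname{ang}(G)$ is nonnegative, and its mean is $O(L^{d-3})$ by (2.1) and (2.2).

Let $dv$ be the uniform probability measure on the sphere, and let $B_v$ be the cap of radius $1/L$ around $v$. Put
$$M_v=\sum_{G\text{ facet},\ u_G\in B_v}\operatorname{ang}(G).$$
The cap has measure asymptotic to a constant times $L^{1-d}$. By Section 4, $\mathbb EM_v$ tends to a constant $\mu$. It remains to prove that
$$\int M_v\,dv\to\mu\quad\text{in }L^1.\tag{5.1}$$

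### 5.2. The hull seen from a facet

For any nonnegative function $\Phi$,
$$\mathbb E\sum_{G\text{ facet}}\Phi(\Xi,G,u_G)=2\sum_{|G|=d}\gamma(G)\int\mathbb E\big[J_G(Y)\,\Phi(u\zeta^T+Y,G,u)\big]\,du.\tag{5.2}$$
Here $\zeta$ is standard Gaussian in $E_G$ conditioned on $K_G$, and $Y:\mathcal E\to u^\perp$ is an independent standard Gaussian matrix. The weight $J_G(Y)$ is the absolute determinant of $Y$ restricted to $E_G^\perp$, divided by its mean.

To see (5.2), note that the range of $\Xi$ restricted to $E_G^\perp$ is a uniform hyperplane $u^\perp$. Given this hyperplane, the restriction has the Gaussian law weighted by $J_G$, by the linear Blaschke–Petkantschin formula [23]. The restriction to $E_G$ is independent of it, and $G$ is a facet with outer normal $u$ exactly when $\Xi^Tu\in K_G$.

Let $\hat\Xi$ be an independent copy of $\Xi$, let $P_v$ be the projection onto $v^\perp$, and put
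$$A_v=vv^T+\cos\varepsilon\,P_v,\qquad\Xi'=A_v\Xi+\sin\varepsilon\,P_v\hat\Xi .$$

**Lemma 5.1.** *The variables $M_v$ are uniformly integrable in $n$. Moreover, $\mathbb E|M_v(\Xi)-M_v(\Xi')|\to0$ as $\varepsilon\to0$, uniformly in large $n$.*

*Proof.* We work under the measure in (5.2), with $G$ and $u\in B_v$ fixed. The total mass of such pairs $(G,u)$ is bounded.

Let $\tilde Y$ be the matrix obtained by stacking $Y$ and $\hat\Xi$. For the shells of $G$, put $\Delta_s=\max_{j\in A_s}|\tilde Yy_{i(j)j}|$. For $\eta\le1$ consider the event
$$\mathcal M_\eta=\{U_j>\eta\Delta_s/L\text{ for all }s\text{ and }j\in A_s\}.$$
Given $\tilde Y$, it contains $K_G+f$ up to a null set, where $f$ is the lift by $(\eta\Delta_s/L)$. By Lemmas 3.2 and 3.3, it fails with conditional probability at most $C|f|\sqrt L+|f|^2/2$. Without the weight $J_G$, Dudley's bound gives $\mathbb E|f|^2\le C\eta^2/L$. Since $\mathbb EJ_G^2\le C$, the weighted probability of failure is at most $C\sqrt\eta$.

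On $\mathcal M_\eta$ the following holds:
$$\text{if }c\ge\tfrac12\text{ and }|e|\le\tfrac\eta{2L},\text{ then }j\mapsto\langle c\zeta+\tilde Y^Te,x_j\rangle\text{ is maximal only at points of }G.\tag{5.3}$$
In particular, no other facet has its normal within $\eta/(2L)$ of $u$. At most $C\eta^{1-d}$ facets with this property have normals in $B_v$. So $\mathbb E(M_v-C\eta^{1-d})_+\le C\sqrt\eta$, which proves uniform integrability.

For the second claim, write $O_P$ for bounds in probability that are uniform in $n,G,u,\varepsilon$. Let the subscript $0$ denote restriction to $E_G^\perp$. The singular values of $\Xi_0$ have a fixed distribution on $(0,\infty)$, and $\Xi_0'-\Xi_0=O_P(\varepsilon)$. Since $\Xi_0^Tu=0$ and $|P_vu|\le1/L$, we also have $(\Xi_0')^Tu=O_P(\varepsilon/L)$.

Thus the range of $\Xi_0'$ has a unit normal $u'=u+O_P(\varepsilon/L)$. It follows that
$$(\Xi')^Tu'=c\zeta+\tilde Y^Te,\qquad|c-1|+|e|=O_P(\varepsilon/L).$$
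Apply (5.3) with $\eta=\sqrt\varepsilon$. With probability tending to $1$ as $\varepsilon\to0$, the set $G$ is a facet for $\Xi'$ with outer normal $u'$. As $u$ is uniform in $B_v$, the probability that $u'\in B_v$ also tends to $1$.

The two realizations of this facet differ by a linear map with singular values $1+O_P(\varepsilon)$, so their angle sums differ by $O_P(\varepsilon)$. Hence $\mathbb E(M_v(\Xi)-M_v(\Xi'))_+\to0$. The two variables have the same mean, and the claim follows. ∎

### 5.3. Decorrelation

**Lemma 5.2.** *For test functions $\phi$ of the matrix $\Xi$, with the Hilbert–Schmidt norm,*
$$\mathbb E[M_v\phi]=\mathbb EM_v\,\mathbb E\phi+o(1).$$

*Proof.* In (5.2) the facet is congruent to $\operatorname{Conv}(Yx_i:i\in G)$. So $\tilde J_G=J_G\operatorname{ang}(G)$ depends only on $Y$ restricted to $E_G^\perp$, and it has a bounded second moment. Its mean is
$$\mathbb E\tilde J_G=\sum_{F\subset G,\ |F|=k+1}\beta(F,G).\tag{5.4}$$
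Indeed, an injective standard Gaussian matrix $A$ preserves angles in expectation [12]. The angle of $AK$ is $\mathbb P[A^+g\in K\mid A]$, where $g$ is standard Gaussian and $A^+$ is the pseudoinverse, and $A^+g$ is isotropic.

Fix a large integer $m$. A *cell* $Q$ consists of a shape together with a cube of the $1/m$-grid whose closure lies in $\{1>t_1>\dots>t_{d-1}>0\}$. Choose a nested tuple in $Q$ with probability proportional to $\gamma$, and call its underlying set $G_Q$. Then choose $\zeta_Q$ from the Gaussian law conditioned on $K_{G_Q}$.

Proposition 4.3 says that the law of $\zeta_Q$ is at bounded Lipschitz distance $o(1)$ from the standard Gaussian law on $\mathcal E$. By Kantorovich–Rubinstein duality, all pairs $(G_Q,\zeta_Q)$ can be coupled with one standard Gaussian vector $\zeta_0$ so that $|\zeta_Q-\zeta_0|\to0$ in probability. Take this coupling independent of $Y$, and put $\bar J=m^{1-d}\sum_Q\tilde J_{G_Q}(Y)$. By Section 4.4, uniformly in $u$,
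$$L^{1-d}\sum_G\gamma(G)\,\mathbb E[\tilde J_G\,\phi(u\zeta^T+Y)]=\kappa^{d-1}\,\mathbb E[\bar J\,\phi(u\zeta_0^T+Y)]+O(1/m)+o(1).\tag{5.5}$$

We show that $\bar J$ is nearly deterministic. By induction from Lemma 4.2, the quantity (5.4) for $G_Q$ is determined by the shape up to $o(1)$. So the conditional mean of $\bar J$ given the sets $G_Q$ is deterministic up to $o(1)$.

For all but $O(m^{2d-3})$ pairs of cells, every coordinate interval of $Q$ is at distance at least $1/m$ from every coordinate interval of $Q'$. For these pairs, $E_{G_Q}^\perp$ and $E_{G_{Q'}}^\perp$ are asymptotically orthogonal, by Lemma 3.1 and the bound on the Gram matrices in its proof. The Gaussian maximal correlation inequality [14, Chapter 10] shows that the conditional covariance of the corresponding terms is $o(1)$. Therefore $\operatorname{Var}\bar J=O(1/m)+o(1)$.

The matrix $u\zeta_0^T+Y$ is standard Gaussian. Hence (5.5) equals its value for $\phi=1$ multiplied by $\mathbb E\phi$, up to $O(m^{-1/2})+o(1)$. Integrate over $u\in B_v$, use (5.2), and let $m\to\infty$. ∎

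We can now prove (5.1). Fix $T$ and $\varepsilon$, and put $M_v^T=\min(M_v,T)$. Let $\mathcal R_v$ be the self-adjoint Markov operator $\mathcal R_v\Phi(\Xi)=\mathbb E[\Phi(\Xi')\mid\Xi]$. For $v'\ne\pm v$, the matrix $A=A_{v'}A_v$ has norm less than $1$. The function
$$\phi(\Xi):=\mathcal R_v\mathcal R_{v'}M_{v'}^T(\Xi)=\mathbb E\big[M^T_{v'}\big(A\Xi+(I-AA^T)^{1/2}\hat\Xi\big)\mid\Xi\big]$$
is therefore nonnegative, bounded and Lipschitz, with constants independent of $n$. Lemma 5.2 gives
$$\mathbb E[\mathcal R_vM_v^T\cdot\mathcal R_{v'}M_{v'}^T]=\mathbb E[M_v^T\phi]\le\mathbb E[M_v\phi]\le\mu^2+o(1).$$
Letting $\varepsilon\to0$ and using Lemma 5.1, we obtain $\limsup_n\mathbb E[M_v^TM_{v'}^T]\le\mu^2$. These variables are bounded, so
$$\limsup_n\mathbb E\Big(\int M_v^T\,dv\Big)^2\le\mu^2 .$$
By uniform integrability, $\mathbb E\int(M_v-M_v^T)\,dv\to0$ as $T\to\infty$, uniformly in $n$. Thus, as $n\to\infty$ and then $T\to\infty$, the mean of $\int M_v^T\,dv$ tends to $\mu$ and its variance tends to $0$. This proves (5.1) and Theorem 1.2. ∎

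## 6. Proof of Theorem 1.6

(a) By Proposition 3.6, only the claims about $\theta(0)$ and $\theta'(0)$ remain. Let $p(n)$ be the probability in (1.2) with $a=0$. Stationarity of the increments gives
$$p(n)\le\mathbb P[\tau=i]\le p(\partial(i)-1).$$
Summing the first inequality over $i$ gives $\theta(0)\ge N$. Summing the second and using Lemma 4.1 gives $(1-\varepsilon)\theta(0)\le N$ for every $\varepsilon$.

Since $\theta$ does not depend on $q$, we may take $X=B$. Apply the Gaussian correlation inequality [22] to the regions $e^m\le|t|\le e^{m+1}$. Self-similarity gives, for $a>0$,
$$\theta(a)\le-\log\mathbb P\Big[\sup_{|t|\le e}|B_t|\le a\Big].\tag{6.1}$$
The right-hand side tends to $0$ as $a\to\infty$. By convexity,
$$-\theta'(0)\ge\frac{N-\theta(a)}a,\tag{6.2}$$
which is positive for large $a$.

(b) Independent Gaussian increments satisfy both (1.1) and Theorem 1.2, so $\kappa(1,\frac12)=1$. In the rest of the proof $N=1$ and the constants are absolute. Put $U^\pm_s=e^{-Hs}B_{\pm e^s}$.

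Dudley's bound gives $\mathbb E\sup_{|t|\le e}|B_t|\le C/\sqrt H$. By (6.1) and (6.2), $\kappa\ge c\sqrt H$.

For $H\ge3/4$ and $s>0$,
$$\mathbb E(U^\pm_s-U^\pm_0)^2=2-2\cosh(Hs)+(2\sinh\tfrac s2)^{2H}\le C(1-H)s,$$
because the middle expression vanishes at $H=1$ and has derivative $O(s)$ in $H$. For large $L$ and $\epsilon\le2$, the set $\{0\}\cup\{U^\pm_s:0\le s\le L\}$ is therefore covered by $C(1-H)L/\epsilon^2$ balls of radius $\epsilon$ in $L^2$.

Talagrand's small ball bound [17, Chapter 7] states that covering numbers at most $A/\epsilon^2$ imply that the oscillation is at most $a$ with probability at least $e^{-CA/a^2}$. Hence $\theta(a)\le C(1-H)/a^2$ for $0<a\le1$. By (6.2), $\kappa\ge c(1-H)^{-1/2}$ for $H$ near $1$. This proves the lower bound.

For the upper bound, the integral of the covariance function of $(U^++U^-)/2$ is
$$I_H=\int_{\mathbb R}\Big(\cosh(Hs)-\tfrac14|2\sinh\tfrac s2|^{2H}-\tfrac14(2\cosh\tfrac s2)^{2H}\Big)ds .$$
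After the term $\frac12e^{-H|s|}$ is separated, the integral is analytic for $-\frac12<H<1$ and reduces to beta integrals for $H<0$. With $\mathrm B$ denoting the beta function, this gives
$$I_H=-\tfrac12\mathrm B(-H,1+2H)-\tfrac14\mathrm B(-H,-H)=\frac\pi2\,\frac{\Gamma(1+2H)}{\Gamma(1+H)^2}\cot\frac{\pi H}2 .$$

In the proof of Proposition 3.6 we have $\Omega=\{\pm1\}$, and the half-sum of the two components of $V^*$ is independent of their difference. The covariance matrices $\Sigma_m$ of a stationary sequence with a positive continuous spectral density and summable covariances $r_l$ satisfy $\mathbf 1^T\Sigma_m^{-1}\mathbf 1\sim m/\sum_lr_l$; see [13, Chapter 11].

Apply this to the half-sum, use the shift inequality of Lemma 3.2, and let $\delta\to0$. We find that $\sqrt{2\theta}$ is Lipschitz with constant $I_H^{-1/2}$. Since $\theta(0)=1$, it follows that $\theta'(0)^2\le2/I_H$, that is, $\kappa^2\le\pi/I_H$. ∎

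## 7. Further remarks and conjectures

### 7.1. The value of $\kappa$

We have no closed formula for $\kappa(N,H)$ apart from $\kappa(1,\frac12)=1$. We conjecture that $\kappa(1,H)$ is strictly increasing in $H$.

### 7.2. Open questions

We expect Theorem 1.2 to hold, with the same $\kappa$, for non-Gaussian linear processes in general position that are attracted to fractional Brownian motion. An invariance principle alone cannot prove this, because Proposition 4.3 shows that the gaps of a typical face are spread over all polynomial scales.

Our errors are $o(\log n)$ at the level of exponents. They are too large to determine the variance or the limit distribution of $f_k(C_n)$ for correlated increments.
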